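\documentclass[prb,onecolumn,amsmath,amssymb]{revtex4-1}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Logarithmic entanglement with an unbounded coefficient in the non-reciprocal Aubry-Andr\'e chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously the late-time entanglement of a density wave evolving in the non-interacting Hatano-Nelson chain with a quasi-periodic potential, on both sides of the localization transition $W=W_c$. For every $W<W_c$ the state of the infinite chain converges to a Fermi sea of non-orthogonal Bloch waves. The entropy of $\ell$ sites is $o(\ell)$ uniformly in time. Its final value is $(c/3)\log\ell+o(\log\ell)$, with an exact formula for $c$; at half filling we exclude countably many values of the non-reciprocity. The Cantor spectrum of the underlying Hermitian model breaks the Fermi sea into pockets. At generic filling $c$ equals their number and diverges as $W\to W_c$. For the N\'eel state $c=1$ until the spectral loop first splits, and $c>1$ afterwards. For every $W>W_c$ an area law holds uniformly in time. Without interactions, the area-volume-area crossover suggested for the maximal entropy therefore takes a different form: the delocalized phase violates the area law, and a volume law is possible only on the critical line.
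\end{abstract}

\maketitle

\section{Introduction}

Non-reciprocal hopping competes with localization \cite{HN}. In a quasi-periodic potential \cite{AA} of strength $W$, with hopping amplitudes $e^{\pm g}$, the eigenstates localize and the spectrum becomes real at $W_c=2e^g$ \cite{Longhi}. Orito and Imura \cite{OI1} followed the entanglement of a density wave in this model numerically. They found that the maximum of the entropy over time peaks near the transition, with or without interactions. From the size dependence in small interacting rings they suggested that this maximum obeys an area law, then a volume law, and again an area law as $W$ grows.

Later simulations found that the late-time entropy at weak disorder is logarithmic in the size \cite{OI2}. For free fermions they indicate a logarithmic law below $W_c$ and an area law above it \cite{Zhou,LYL}, with nearly linear growth at $W_c$ \cite{LYL}.

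Analytical results on the coefficient of the logarithm concern translation-invariant chains. The clean Hatano-Nelson chain gives $\frac13\log\ell$ \cite{KNR,Soares}. In band models the coefficient counts the Fermi points of the imaginary part of the energy \cite{BGK}, and it is lowered when two non-orthogonal bands cross there \cite{XR} (see also Refs.~\onlinecite{TS,LL}). For Hermitian chains, the logarithmic law has been proved for periodic potentials \cite{PS}, and area laws for localized quasi-periodic ones \cite{PaSh}.

To our knowledge, none of these scaling laws has been derived for the non-reciprocal quasi-periodic chain. There are two obstacles. First, the usual argument that the fastest-growing eigenstate survives does not apply to an infinite chain, where the growth rates have no gap and the overlap with the initial state vanishes. Second, the correlation matrix is not a Toeplitz matrix with finite blocks.

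Here we overcome both, without expanding in $W$ or $g$. We find that the coefficient of the logarithm varies within the delocalized phase, and that at generic filling it diverges at the transition. We treat non-interacting particles only, and we leave the line $W=W_c$ open.

Section~\ref{s2} introduces the model and its Bloch waves. Section~\ref{s3} states the results and analyzes the time evolution. Section~\ref{s4} derives the size dependence in the steady state, and Sec.~\ref{s5} concludes. Three lemmas are proved in the appendices.

\section{Bloch waves in a quasi-periodic chain with non-reciprocal hopping}
\label{s2}

\subsection{The Hatano-Nelson $\times$ Aubry-Andr\'e model}

The single-particle Hamiltonian acts on $\ell^2(\mathbb Z)$ as
\begin{equation}
(H\psi)_j=-e^{g}\psi_{j+1}-e^{-g}\psi_{j-1}+W\cos\theta_j\,\psi_j,\qquad \theta_j=\theta+j\omega ,
\end{equation}
with $g,W>0$, $\omega=2\pi\alpha$ and $\alpha=(\sqrt5-1)/2$. Its matrix elements are those of $e^{-gX}H_0e^{gX}$, where $X$ is the position and $H_0$ is the Hermitian operator at $g=0$. An overline denotes the average over $\theta$, and later also over the offset $x$ of the initial state. The letters $a,b,C$ denote positive constants that may change from line to line. They do not depend on $\theta$, $x$, the time or the subsystem size.

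Let $\Sigma$ be the spectrum of $H_0$ and $\mathcal N$ its integrated density of states. We use three known facts about $H_0$.
\begin{enumerate}
\item[(F1)] The Lyapunov exponent $\gamma(E)=\int\log|E'-E|\,d\mathcal N(E')$ is continuous. On $\Sigma$ it equals $\gamma_0=\max\{0,\log(W/2)\}$ \cite{BJ}.
\item[(F2)] Each gap of $\Sigma$ has an integer label $m\ne0$, and $\mathcal N$ equals the fractional part $\{m\alpha\}$ in it \cite{JM}. For $W\neq2$ every label occurs, with a gap width $\Delta_m\ge a e^{-b|m|}$ (Theorem 1.1 of Ref.~\onlinecite{LYZZ}).
\item[(F3)] For $W>2$ and any $\gamma'<\gamma_0$, one has $\overline{\sup_t|(e^{-iH_0t})_{ij}|}\le Ce^{-\gamma'|i-j|}$. Theorem 1.1 of Ref.~\onlinecite{JKL} gives this decay for the eigenfunction correlator, which dominates the propagator.
\end{enumerate}
The condition $W<W_c$ is the same as $g>\gamma_0$. We assume it everywhere except in Sec.~\ref{s3d}.

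\subsection{The complex spectrum: loops and Fermi pockets}

The complex energies of the Hatano-Nelson model lie on the curve $\gamma(E)=g$ \cite{GK,WWYZ}. We parametrize this curve using
\begin{equation}
Z(E)=\exp\int\log(E'-E)\,d\mathcal N(E'),\qquad |Z|=e^{\gamma}.
\end{equation}
Let $g_m$ be the maximum of $\gamma$ in gap $m$. Inside a gap, $\gamma''=-\int(E-E')^{-2}d\mathcal N\le-(4+2W)^{-2}$, and $\gamma=\gamma_0$ at both edges. Hence
\begin{equation}
g_m-\gamma_0\ge\frac{\Delta_m^2}{8(4+2W)^2}.
\label{height}
\end{equation}
By continuity of $\gamma$, only finitely many gaps have $g_m\ge g$.

By (F1), $\gamma-\gamma_0$ is the Green function of the complement of $\Sigma$, so $Z$ is a standard comb map \cite{EY}. It maps $\mathcal D=(\mathbb C\cup\{\infty\})\setminus[\min\Sigma,\max\Sigma]$ conformally onto the region $|Z|>e^{\gamma_0}$ with the radial slits
\[
\arg Z=\pm\pi\{m\alpha\},\qquad |Z|\le e^{g_m}
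\]
removed. The upper half plane goes to $-\pi<\arg Z<0$. Writing $E(Z)$ for the inverse map, we define the dispersion relation
\begin{equation}
E_k=E(e^{g+ik}).
\end{equation}
At $W=0$ it reduces to $-2\cos(k-ig)$.

We call $k=0$, $k=\pi$, and $k=\pm\pi\{m\alpha\}$ with $g_m\ge g$, the \emph{break points}. Away from them $E_k$ is analytic, one-to-one and non-real. At a break point its one-sided limits are real. If $g_m>g$, these limits are the two distinct roots of $\gamma=g$ in gap $m$, so the spectrum splits into separate loops there. By strict concavity of $\gamma$ in the gaps, $Z'$ vanishes on the curve only when $g$ equals one of the $g_m$.

For a filling $0<\nu\le\frac12$, define the Fermi sea by
\begin{equation}
K=\{k:\im E_k>\mu\}\subset(-\pi,0),\qquad |K|=2\pi\nu .
\end{equation}
The level sets of $\im E_k$ at positive height are finite, so this fixes $\mu\geq0$, and $\mu=0$ exactly at half filling. The set $K$ is a finite union of open intervals. We call them \emph{pockets} and denote their number by $n$. No pocket contains a break point.

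\subsection{Wave packets}

\begin{lemma}\label{bloch}
There is a function $u(E,\theta)$, holomorphic in $E\in\mathcal D$ and analytic and periodic in $\theta$, with $u(\infty,\theta)=1$, such that $f_j=Z(E)^ju(E,\theta_j)$ solves $H_0f=Ef$. After multiplication by a nonzero factor that depends only on $E$, it extends analytically from either half plane across $\mathbb R\setminus\Sigma$. The number $d=\overline{u(\theta)u(-\theta)}$ is nonzero wherever $Z'(E)\ne0$.
\end{lemma}

The proof is in Appendix~\ref{aA}. Write the rescaled function at $E=E_k$ as $u_k(\theta)=\sum_m\hat u_m(k)e^{im\theta}$. Analyticity gives $|\hat u_m(k)|\le Ce^{-a|m|}$. The sequences $e^{ikj}u_k(\theta_j)$ and $e^{-ikj}u_k(-\theta_j)$ are right and left eigenvectors of $H$ with energy $E_k$. The second statement uses that the cosine is even.

Let $p$ be the momentum operator, $P_B$ the projection onto momenta in a set $B$, and $\Phi=e^{i(\theta+\omega X)}$. The bounded operators
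\begin{equation}
R=\sum_m\Phi^m\hat u_m(p),\qquad \tilde R=\sum_m\hat u_m(p)\Phi^{-m}
\label{R}
\end{equation}
satisfy $HR=RE_p$ and $\tilde RH=E_p\tilde R$. Thus $\tilde RR$ commutes with $E_p$. The operator $\Phi^m$ shifts the momentum by $m\omega$, and $E_{k+m\omega}\ne E_k$ for $m\neq0$. Only the term $\Phi^0$ of $\tilde RR$ can therefore survive, and
\begin{equation}
\tilde RR=d_p,\qquad U(t)R=Re^{-iE_pt},\qquad U(t)=e^{-iHt}.
\label{inter}
\end{equation}
In particular $R$ is injective. It is bounded below on $\Ran P_B$ whenever $\inf_B|d_k|>0$.

\section{The entanglement dynamics}
\label{s3}

\subsection{Definitions and results}

We fill the chain with free fermions and start from the density wave
\begin{equation}
n_j=1\ \text{ if }\{x+j\nu\}<\nu,\qquad n_j=0\ \text{ otherwise},
\label{dw}
\end{equation}
with $x$ uniform in $[0,1)$. For $\nu=\frac12$ this is the N\'eel state $|1010\cdots\rangle$ used in Ref.~\onlinecite{OI1}.

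Let $Q_0$ project onto the occupied sites. The normalized state at time $t$ is a Slater determinant. Its correlation matrix is the orthogonal projection onto $U(t)\Ran Q_0$,
\begin{equation}
Q(t)=UQ_0\,(Q_0U^\dagger UQ_0+1-Q_0)^{-1}Q_0U^\dagger .
\label{Qt}
\end{equation}
This is the limit $L\to\infty$ of a ring of length $L$ at fixed $t$, since all the factors are then uniformly bounded and converge strongly. By the Jordan-Wigner transformation, hard-core bosons have the same interval entropies in this limit.

Let $\chi$ project onto the sites $1,\dots,\ell$, and let $h(\lambda)=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$. The entanglement entropy of a projection $Q$ is $S_\ell=\tr h(\chi Q\chi)$ \cite{Peschel}. The operator $T=(1-\chi)Q\chi$ satisfies $T^\dagger T=\chi Q\chi-(\chi Q\chi)^2$. In terms of its singular values $s_i\le\frac12$,
\begin{equation}
S_\ell=\sum_iF(s_i),\qquad F\big(\sqrt{\lambda(1-\lambda)}\big)=h(\lambda).
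\label{SF}
\end{equation}
The function $F$ is increasing, and $F(s)/s$ is continuous and tends to zero with $s$.

Let $Q_\infty$ be the orthogonal projection onto the closure of $\Ran(RP_K)$. We write $S_\ell(t)$ and $S_\ell^\infty$ for the entropies of $Q(t)$ and $Q_\infty$.

\begin{theorem}
Let $\nu=\frac12$, or let $\nu\in(0,\frac12)$ be irrational.
\begin{enumerate}
\item[(a)] For $W<W_c$, the state converges to $Q_\infty$ in the sense of Eq.~\eqref{conv}, and
\begin{equation}
\lim_{t\to\infty}\overline{|S_\ell(t)-S_\ell^\infty|}=0,\qquad
\sup_{t\ge0}\overline{S_\ell(t)}=o(\ell).
\end{equation}
\item[(b)] Let $W<W_c$. If $\nu=\frac12$, assume also that $g$ is none of the $g_m$. Then, uniformly in $\theta$,
\begin{equation}
S_\ell^\infty=\frac c3\log\ell+o(\log\ell),\qquad 0<c\le n,
\label{loglaw}
\end{equation}
with $c$ given by Eq.~\eqref{c}.
\item[(c)] For given $g$ and $W<W_c$, one has $c=n$ for all but countably many $\nu<\frac12$. For every $\nu$, $n\to\infty$ as $W\uparrow W_c$ at fixed $g$. At fixed $W\ne2$ and for small $g-\gamma_0$,
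\begin{equation}
n\ge a\,\nu\log\frac1{g-\gamma_0}.
\label{rate}
\end{equation}
\item[(d)] For the N\'eel state, under the assumptions of (b), $n=1+\#\{m:g_m>g\}$. One has $c=1$ if $n=1$, and $c>1$ otherwise. At fixed $W<2$, $c\to\infty$ as $g\downarrow0$.
\item[(e)] For $W>W_c$, $\overline{\sup_tS_\ell(t)}\le C$ for all $\ell$.
\end{enumerate}
\end{theorem}

For $W>2$ one has $g-\gamma_0=\log(W_c/W)$, so Eq.~\eqref{rate} describes the approach to the transition. Along any sequence with $W\uparrow W_c$, part (c) gives $c\to\infty$ for all but countably many fillings. Parts (a) and (b) bound the maximal entropy considered in Ref.~\onlinecite{OI1} from both sides:
\begin{equation}
\Big(\frac c3-o(1)\Big)\log\ell\ \le\ \sup_t\overline{S_\ell(t)}\ \le\ o(\ell).
\label{max}
\end{equation}

\subsection{The delocalized phase: collapse onto the Fermi sea}

We count states per site. Call a bounded measurable family of operators \emph{covariant} if $A(\theta+\omega,x+\nu)_{ij}=A(\theta,x)_{i+1,j+1}$. These families form a finite von Neumann algebra with trace $\tau(A)=\overline{A_{00}}$, and we put $\|A\|_\tau^2=\tau(A^\dagger A)$. The operators $H$, $R$, $P_B$ and $Q_0$ are covariant.

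The dimension of a covariant closed subspace is the trace of its projection. Thus $\dim\Ran P_B=|B|/2\pi$ and $\dim\Ran Q_0=\nu$. This dimension vanishes only for the zero subspace, is continuous along monotone sequences, and obeys the rank-nullity rule \cite{Luck}
\begin{equation}
\dim\operatorname{cl}(A\mathcal M)=\dim\mathcal M-\dim(\mathcal M\cap\ker A).
\label{rank}
\end{equation}
It follows that $\tau(Q(t))=\tau(Q_\infty)=\nu$. It also follows that the subspace
\[
\mathcal M_0=\ker[(1-Q_0)R]
\]
has dimension at least $\nu$. This subspace represents the initial state in the Bloch basis. The next lemma, proved in Appendix~\ref{aB}, replaces the customary assumption of a nonzero overlap.

\begin{lemma}\label{overlap}
$P_K$ is injective on $\mathcal M_0$.
\end{lemma}

Fix $\epsilon>0$. Choose $\eta>0$ so that the set $B=\{k:\mu<\im E_k<\mu+\eta\}$ has measure less than $2\pi\epsilon$. Then $\mathcal M_1=\mathcal M_0\cap\ker P_B$ has dimension at least $\nu-\epsilon$. By Lemma~\ref{overlap}, the compression of $P_K$ to $\mathcal M_1$ has no kernel. For small $\delta>0$, its spectral subspace $\mathcal M_2$ for $[\delta^2,1]$ therefore has dimension at least $\nu-2\epsilon$. On $\mathcal M_2$ we have $\|P_Kf\|\ge\delta\|f\|$.

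For $f\in\mathcal M_2$, Eq.~\eqref{inter} gives
\[
U(t)Rf=Re^{-iE_pt}P_Kf+Re^{-iE_pt}(1-P_K)f .
\]
The first term lies in $\Ran Q_\infty$. Its norm is at least $a\delta e^{(\mu+\eta)t}\|f\|$, because $|d_k|$ is bounded below where $\im E_k\ge\mu+\eta$. The norm of the second term is at most $Ce^{\mu t}\|f\|$.

Let $\Pi_t$ project onto the closure of $U(t)R\mathcal M_2$. We have just shown that $\|(1-Q_\infty)\Pi_t\|\to0$. Also $\Pi_t\le Q(t)$ and $\tau(\Pi_t)\ge\nu-2\epsilon$. Hence
\[
\tau(Q(t)Q_\infty)\ge\tau(\Pi_tQ_\infty)\ge\nu-2\epsilon-o(1).
\]
Since $\epsilon$ is arbitrary,
\begin{equation}
\|Q(t)-Q_\infty\|_\tau^2=2\nu-2\tau(Q(t)Q_\infty)\longrightarrow0 .
\label{conv}
\end{equation}
Every matrix element of $Q(t)$ thus converges in mean square. The entropy is a bounded continuous function of finitely many of them, which proves the first half of (a).

\subsection{Absence of a volume law at all times}

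The operator $T$ has rank at most $\ell$, and $F(s)\le Cs$. The Cauchy-Schwarz inequality gives $S_\ell\le C(\ell\tr T^\dagger T)^{1/2}$. Exactly $\min(|r|,\ell)$ sites $j$ of the interval have $j+r$ outside it. By covariance,
\begin{equation}
\frac{\overline{S_\ell}}{\ell}\le C\Big(\sum_r\min\{1,|r|/\ell\}\,\overline{|Q_{r0}|^2}\Big)^{1/2}.
\end{equation}
The square root is a seminorm of $Q$ that is bounded by $\|Q\|_\tau$. For fixed $Q$ it tends to zero as $\ell\to\infty$, by dominated convergence. It therefore tends to zero uniformly on sets that are compact in $\|\cdot\|_\tau$. The orbit $\{Q(t):0\le t\le\infty\}$ is compact, by continuity of Eq.~\eqref{Qt} and by Eq.~\eqref{conv}. This completes the proof of (a).

\subsection{The localized phase: area law}
\label{s3d}

Let $W>W_c$, so that $g<\gamma_0$. Since $U_{ij}=e^{-g(i-j)}(e^{-iH_0t})_{ij}$, fact (F3) gives
\begin{equation}
\overline{\sup_t|(U^{\pm1})_{ij}|}\le Ce^{-a|i-j|}.
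\label{dl}
\end{equation}
For unitary evolution such bounds are known to imply an area law \cite{ANSS}. Here we also have to deal with the inverse in Eq.~\eqref{Qt}, on which we have no bound uniform in time.

It can be bypassed. Because $\chi$ commutes with $Q_0$, the operator $U\chi U^{-1}$ leaves $\Ran Q(t)$ invariant. Therefore
\[
(1-Q)\chi Q=(1-Q)\,[\chi,U]U^{-1}\,Q .
\]
The left side has the same nonzero singular values as $T$, since $Q\chi Q$ and $\chi Q\chi$ have the same nonzero eigenvalues. These are thus bounded by the singular values of $[\chi,U]U^{-1}$.

We now use $F(s)\le Cs^{1/2}$ and the inequality $\sum_is_i(A)^{1/2}\le\sum_{ij}|A_{ij}|^{1/2}$, which follows from the subadditivity of $\tr|A|^{1/2}$ \cite{McCarthy}. This gives
\begin{equation}
S_\ell(t)\le C{\sum_{i,j}}'\sum_l|U_{ij}|^{1/2}|(U^{-1})_{jl}|^{1/2},
\end{equation}
where the prime means that exactly one of $i,j$ lies in the interval. Take the supremum over $t$ in each term and average. By the Cauchy-Schwarz inequality and Eq.~\eqref{dl}, the sum is bounded independently of $\ell$. This proves (e).

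\section{Size dependence in the non-equilibrium steady state}
\label{s4}

\subsection{The logarithmic law}

The potential couples $k$ only to the momenta $k+m\omega$. We call two momenta \emph{equivalent} if they differ by an element of $\omega\mathbb Z+2\pi\mathbb Z$. Let $\mathcal K$ contain one representative of each class in which some pocket has an endpoint.

Let $\mathcal P$ be the algebra of finite sums $A=\sum_m\Phi^ma_m(p)$. Each $a_m$ is required to be piecewise smooth up to the ends of its pieces, with finitely many singular points, all equivalent to points of $\mathcal K$. On the waves $e^{ikj}e^{im\theta_j}$ such an operator acts by the matrix
\begin{equation}
(A_k)_{mm'}=a_{m-m'}(k+m'\omega).
\end{equation}
This is Aubry duality: the direct integrals of $A(\theta)$ and of $A_k$ are unitarily equivalent. The one-sided limits $A\mapsto A_{k\pm}$ therefore respect products and adjoints, and satisfy $\|A_{k\pm}\|\le\|A\|:=\sup_\theta\|A(\theta)\|$. They extend to norm limits.

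With $\|\cdot\|_1$ the trace norm, define
\begin{equation}
J_\kappa(A)=A_{\kappa+}-A_{\kappa-},\qquad
\|A\|_*=\|A\|+\sup_{\theta,\,\ell\ge2}\frac{\|[A,\chi]\|_1}{\log\ell}+\sum_{\kappa\in\mathcal K}\|J_\kappa(A)\|_1 .
\end{equation}
The following Szeg\H{o}-type formula is proved in Appendix~\ref{aC}.

\begin{lemma}\label{szego}
For a fixed set of singular points, $\|\Phi^ma(p)\|_*$ is at most a constant, independent of $m$, times the piecewise $C^2$ norm of $a$. If $A$ is a $\|\cdot\|_*$-limit of elements of $\mathcal P$ and $T=(1-\chi)A\chi$, then for every integer $q\ge1$, uniformly in $\theta$,
\begin{equation}
\tr(T^\dagger T)^q=\frac{\log\ell}{2\pi^2}\sum_{\kappa\in\mathcal K}\tr(J_\kappa^\dagger J_\kappa)^q\int_0^1[\lambda(1-\lambda)]^{q-1}d\lambda+o(\log\ell).
\label{moments}
\end{equation}
\end{lemma}

We check that the lemma applies to $Q_\infty$. Under the assumptions of (b), $Z'\neq0$ on the closure of each pocket. There the $C^2$ norms of the $\hat u_m$ decay exponentially in $m$, and $|d_k|$ is bounded below. So the series for $R_K=RP_K$ converges in $\|\cdot\|_*$, and
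\begin{equation}
Q_\infty=R_KG^{-1}R_K^\dagger,\qquad G=R_K^\dagger R_K+1-P_K,\qquad a\le G\le b .
\label{Qinf}
\end{equation}
Put $Y=1-G/b$, so that $\|Y\|<1$. The Leibniz rule for commutators and for jumps gives $\|Y^r\|_*\le r\|Y\|^{r-1}\|Y\|_*$. Hence $G^{-1}=b^{-1}\sum_rY^r$ also converges in $\|\cdot\|_*$, as required.

From now on $J_\kappa=J_\kappa(Q_\infty)$. It is a difference of two projections, so its singular values are at most one.

By the Weierstrass theorem, applied to the odd extension of $F(s)/s$, for every $\epsilon>0$ there is a polynomial with $|F(s)-\sum_{q\ge1}b_qs^{2q}|\le\epsilon s$ on $[0,\frac12]$. Replacing $F$ by this polynomial in Eq.~\eqref{SF} costs at most $\epsilon\|T\|_1\le C\epsilon\log\ell$. We apply Eq.~\eqref{moments} and let $\epsilon\to0$. This yields the asymptotics in Eq.~\eqref{loglaw}, with
\begin{equation}
c=\frac12\sum_{\kappa\in\mathcal K}\sum_{\sigma}\mathcal C(\sigma),\qquad
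\mathcal C(\sigma)=\frac3{\pi^2}\int_0^1\frac{F\big(\sigma\sqrt{\lambda(1-\lambda)}\big)}{\lambda(1-\lambda)}\,d\lambda ,
\label{c}
\end{equation}
where $\sigma$ runs over the singular values of $J_\kappa$.

The function $\mathcal C$ increases continuously and strictly from $\mathcal C(0)=0$ to $\mathcal C(1)=1$. It is familiar from interface defects \cite{EP} and from crossings of two non-orthogonal bands \cite{TS,XR}. Equation~\eqref{c} extends the band formula of Xiao and Ryu \cite{XR} to infinitely many coupled momenta.

The case $q=1$ of Eq.~\eqref{moments} shows that the variance $v=\tr T^\dagger T$ of the particle number is $O(\log\ell)$. The number entropy is at most $\frac12\log[2\pi e(v+\frac1{12})]=O(\log\log\ell)$. The leading term of Eq.~\eqref{loglaw} is thus entirely configuration entropy.

\subsection{The effective central charge}

By Eq.~\eqref{Qinf}, $(Q_\infty)_{\kappa\pm}$ projects onto the closed span $\mathcal E_\pm$ of the columns of $(R_K)_{\kappa\pm}$. These columns are the Fourier coefficients of the functions $e^{im\theta}u_k(\theta)$, for the occupied momenta $k=\kappa+m\omega\pm0$. They are eigenvectors of $H_\kappa$.

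The columns with $k$ inside a pocket occur on both sides, and we denote their closed span by $\mathcal E$. In addition, $\mathcal E_+$ contains one column for each of the $n_+$ left endpoints of pockets in the class of $\kappa$. Likewise $\mathcal E_-$ contains one column for each of the $n_-$ right endpoints.

The matrix $H_\kappa$ is complex symmetric. Its eigenvectors with different energies are therefore orthogonal in the bilinear form $\sum_my_my'_m$, and each column pairs with itself to $d_k\ne0$. Consequently, endpoint columns with distinct energies are linearly independent modulo $\mathcal E$.

Thus $J_\kappa$ is the difference of the projections onto $\mathcal E_+\ominus\mathcal E$ and $\mathcal E_-\ominus\mathcal E$, which have dimensions $n_+$ and $n_-$. This has two consequences.
\begin{enumerate}
\item[(i)] The rank of $J_\kappa$ is at most $n_++n_-$, with equality if the endpoint energies are distinct.
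\item[(ii)] At least $|n_+-n_-|$ singular values of $J_\kappa$ equal one.
\end{enumerate}
There are $2n$ endpoints, so (i) gives $c\le n$. The leftmost endpoint of $K$ does not share its energy with any right endpoint. Its class has $J_\kappa\ne0$, so $c>0$. This completes (b).

\emph{Generic filling.} Let $\mu>0$, and discard the countably many critical values of $\im E_k$. On each remaining interval of $\mu$, the left endpoints increase strictly with $\mu$ and the right endpoints decrease strictly. A left and a right endpoint can then be equivalent only for countably many $\mu$. For all other $\mu$, every class has $n_+=0$ or $n_-=0$. By (ii) there are $2n$ singular values equal to one, and $c=n$.

\emph{Half filling.} The pockets are now the intervals between consecutive break points in $[-\pi,0]$, so $n=1+\#\{m:g_m>g\}$. The $2n$ endpoint energies are distinct, and (i) gives $2n$ nonzero singular values.

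Each gap contributes a left and a right endpoint at the same momentum. The two remaining endpoints, $-\pi$ and $0$, are inequivalent because $\alpha$ is irrational. Their classes have $|n_+-n_-|=1$, so at least two singular values equal one. Hence $c=1$ for $n=1$, and $c>1$ for $n\ge2$.

\subsection{Divergence at the boundary of the delocalized phase}

Suppose that $g_m>g$ for $1\le m\le M$. The continued fraction of $\alpha$ has bounded entries, so the points $\{m\alpha\}$ cut $[0,1]$ into intervals of length at most $C/M$. Each pocket then has length at most $\pi C/M$. The lengths add up to $2\pi\nu$, and therefore
\begin{equation}
n\ge 2\nu M/C .
\end{equation}
At fixed $W\ne2$, Eq.~\eqref{height} and (F2) allow us to take $M$ proportional to $\log[1/(g-\gamma_0)]$. This is Eq.~\eqref{rate}.

Now fix $g$ and $M$, and let $W\uparrow W_c$. The first $M$ gaps are open at $W_c>2$. They keep their labels for nearby $W$ and shrink by at most $2|W-W_c|$, while $g-\gamma_0\to0$. By Eq.~\eqref{height} they eventually satisfy $g_m>g$. Hence $n\to\infty$, which completes (c).

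It remains to prove the last statement of (d). Let $W<2$, so that $\gamma_0=0$. Choose $M+1$ gaps, ordered by energy, whose labels alternate in parity. This is possible by (F2), because the even and the odd multiples of $\alpha$ are both dense modulo one. Labels of opposite parity give inequivalent momenta $-\pi\{m\alpha\}$. For small $g$, the equation $\gamma=g$ has one root on each side of the midpoint of each chosen gap.

For $1\le r\le M$, let $\kappa$ represent the class of the $r$th chosen gap. Let $\Pi_r$ be the Riesz projection of $H_\kappa$ for the circle whose diameter joins the midpoints of the chosen gaps $r$ and $r+1$. Up to $O(g)$, the matrix $H_\kappa$ is Hermitian with spectrum in $\Sigma$. Hence $\Pi_r^\dagger=\Pi_r+O(g)$, and $\Pi_r^\dagger\Pi_{r'}=O(g)$ for $r\neq r'$ in the same class. Each column is either fixed or annihilated by $\Pi_r$, so $\Pi_r\mathcal E_\pm\subset\mathcal E_\pm$.

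The circle encloses one endpoint energy from gap $r$, one from gap $r+1$, and left-right pairs from the gaps in between. Gap $r+1$ belongs to another class. The codimensions of $\Pi_r\mathcal E$ in $\Pi_r\mathcal E_+$ and in $\Pi_r\mathcal E_-$ therefore differ by one. One of these two spaces, say $\Pi_r\mathcal E_+$, contains a unit vector $y_r$ orthogonal to the other. For a unit vector $y\in\mathcal E_-$,
\[
\langle y_r,y\rangle=\langle y_r,\Pi_r^\dagger y\rangle=\langle y_r,\Pi_ry\rangle+O(g)=O(g).
\]
In either case $J_\kappa y_r=\pm y_r+O(g)$, and the $y_r$ of one class are orthonormal up to $O(g)$. At least $M$ singular values in Eq.~\eqref{c} thus tend to one, and $\liminf_{g\downarrow0}c\ge M/2$. Since $M$ is arbitrary, the theorem is proved.

\section{Concluding remarks}
\label{s5}

Each gap of the Aubry-Andr\'e spectrum cuts the complex spectrum once $g$ falls below its threshold $g_m$. The thresholds accumulate at $\gamma_0$, so the Fermi sea breaks into more and more pockets on the way to the transition. At generic filling each pocket adds $\frac13\log\ell$ to the entropy. This is an exact mechanism by which the potential enhances the entanglement near $W_c$, an effect seen numerically in Refs.~\onlinecite{OI1,LYL}. By Eq.~\eqref{max} and part (e), the enhancement never becomes a volume law at a fixed $W\ne W_c$.

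Several questions remain open.
\begin{enumerate}
\item The proofs use the absence of interactions. They neither confirm nor refute the crossover suggested in Ref.~\onlinecite{OI1} for the interacting chain.
\item We take $L\to\infty$ first, whereas the simulations use $\ell=L/2$.
\item We do not decide whether a volume law holds exactly at $W_c$.
\item Equation~\eqref{max} does not fix the order of the transient maximum.
\item For the N\'eel state we have shown that $n\to\infty$ and $c>1$ near $W_c$. Whether $c$ itself diverges there depends on the angles between $\mathcal E_+$ and $\mathcal E_-$, which we control only as $g\to0$ at $W<2$.
\end{enumerate}

\appendix

\section{Construction of the Bloch waves}
\label{aA}

We prove Lemma~\ref{bloch} by the standard construction of Floquet solutions outside the spectrum \cite{JM,MP}.

For $E\notin\Sigma$, let $f$ be the solution of $H_0f=Ef$ that decays at $-\infty$. For $E\in\mathcal D$ the ratio $r=f_1/f_0$ satisfies $1/r=\langle0|(H_0^--E)^{-1}|0\rangle$, where $H_0^-$ is the restriction to $j\le0$. So $r$ is nonzero and jointly analytic in $(E,\theta)$, and $\im r<0$ for $\im E>0$.

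The domain $\mathcal D$ is simply connected, and $r/Z=1$ at $E=\infty$. Thus $\log(r/Z)$ has a holomorphic branch that is periodic in $\theta$ and vanishes at infinity. Its average has zero real part, because $\overline{\log|r|}=\gamma$. Being holomorphic, the average vanishes. The equation
\begin{equation}
\log u(\theta+\omega)-\log u(\theta)=\log[r(\theta)/Z],\qquad\overline{\log u}=0,
\label{coh}
\end{equation}
is then solved by dividing Fourier coefficients by $e^{im\omega}-1$. Since $|e^{im\omega}-1|\ge a/|m|$, the solution is jointly analytic. This proves the first statement.

The line spanned by $(f_1,f_0)$ is analytic in $(E,\theta)$ for all $E\notin\Sigma$, because it can be read off from columns $1$ and $2$ of $(H_0-E)^{-1}$. For $\im E\ge0$ we may normalize $f_1-if_0=1$, since either $\im r<0$ or the line is real. Then $\rho=f_2-if_1$ is analytic and nonzero up to and across $\mathbb R\setminus\Sigma$. For $\im E>0$,
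\[
\rho(\theta)=r(\theta)\,\frac{r(\theta+\omega)-i}{r(\theta)-i}.
\]
As $r-i$ stays in the lower half plane, $\log(\rho/Z)$ has a periodic branch with zero average. This persists under continuation. Solve Eq.~\eqref{coh} with $\rho$ in place of $r$, and multiply the solution by $f_0$. The result is analytic across $\mathbb R\setminus\Sigma$ and is not identically zero for any $E$. For $\im E>0$ it is a $\theta$-independent multiple of $u$, because $f_0=1/(r-i)$. The lower half plane follows by complex conjugation.

Finally, $\tilde f_j=Z^{-j}u(-\theta_j)$ is the solution that decays at $+\infty$. With $f_j=Z^ju(\theta_j)$, the Wronskian $w=f_1\tilde f_0-f_0\tilde f_1$ is invariant under $\theta\to\theta+\omega$, hence constant. It is nonzero because $E\notin\Sigma$. Averaging $(H_0-E)^{-1}_{00}=u(\theta)u(-\theta)/w$ gives
\[
d=w\int\frac{d\mathcal N(E')}{E'-E}=-w\,\frac{Z'}{Z},
\]
which proves the last statement.

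\section{Overlap of the density wave with the Fermi sea}
\label{aB}

We prove Lemma~\ref{overlap} by continuing analytically in $g$ to the point $g=\infty$, where the Bloch waves become plane waves.

Suppose that $\mathcal M_0\cap\ker P_K$ has positive dimension. Choose finite unions of closed intervals $B\subset\operatorname{int}B'$ that avoid the closure of $K$ and the break points. Then $|B'|<2\pi(1-\nu)$. If $B$ fills enough of the complement of $K$, Eq.~\eqref{rank} shows that $\mathcal M=\mathcal M_0\cap\Ran P_B$ has dimension $\delta>0$.

On $B'$ we use the normalization \eqref{coh} of $u$. This multiplies $R$ by an invertible function of $p$ and does not change $\delta$.

Define $R(\zeta)$ by Eq.~\eqref{R}, with $u_k=u(E(e^{ik}/\zeta),\cdot)$ for $k\in B'$ and $u_k=0$ otherwise. The rays $\{e^{s+ik}:s\ge g\}$ with $k\in B'$ miss all the slits. So $R(\zeta)$ is bounded and holomorphic in norm on a thin convex neighborhood $\Omega$ of the segment $[0,e^{-g}]$. It satisfies $R(0)=P_{B'}$ and $R(e^{-g})=RP_{B'}$. Put
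\[
A(\zeta)=(1-Q_0)R(\zeta),\qquad D(\zeta)=\dim\big(\ker A(\zeta)\cap\Ran P_{B'}\big).
\]

\emph{Step 1: $D\ge\delta$ on an arc.} For small real $\phi$ and $f\in\Ran P_B$, a shift of the momentum gives
\[
R(e^{-g-i\phi})\,e^{-i\phi X}f=e^{-i\phi X}Rf .
\]
The operator $e^{-i\phi X}$ commutes with $Q_0$, and conjugation by it preserves covariance and the trace. Hence $A(e^{-g-i\phi})$ annihilates $e^{-i\phi X}\mathcal M$, a subspace of $\Ran P_{B'}$ of dimension $\delta$.

\emph{Step 2: $D(0)=0$.} We must show that $\Ran Q_0\cap\Ran P_{B'}$ is trivial. For $\nu=\frac12$, a sequence supported on one sublattice has $\hat f(k+\pi)=\pm\hat f(k)$. This is incompatible with support in $B'\subset(0,\pi)$.

For irrational $\nu$ we use the duality argument of Matei and Meyer \cite{MM}. Let $f_j(x)$ be column $0$ of the projection onto the intersection, and set
\[
\varphi(k,y)=\sum_jf_j(y-j\nu)\,e^{-ikj}.
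\]
This function is square integrable. By Eq.~\eqref{dw} it vanishes for $\nu\le y<1$. For integer $l$,
\[
\int_0^\nu\varphi(k,y)e^{-2\pi ily}dy=\int_0^1\hat f(x;k+2\pi l\nu)\,e^{-2\pi ilx}dx ,
\]
which vanishes unless $k+2\pi l\nu\in B'$ modulo $2\pi$.

For almost every $k$, the left side is an entire function of $l$. By equidistribution it vanishes on a set of integers of density $1-|B'|/2\pi>\nu$. By Jensen's formula, the real zeros of the Fourier transform of a nonzero function on an interval of length $\nu$ have density at most $\nu$. So $\varphi=0$, and the projection has zero trace.

\emph{Step 3: Steps 1 and 2 are incompatible.} For $0<\epsilon<1$, let $v_\epsilon(\zeta)=\tau[P_{B'}\log(A^\dagger A+\epsilon)]$. It differs from $\tau[\log(A^\dagger A+\epsilon)]$ by a constant. As in Brown's theory \cite{Brown} it is subharmonic:
\[
\partial_\zeta\partial_{\bar\zeta}v_\epsilon=\epsilon\,\tau\big[(A^\dagger A+\epsilon)^{-1}A'^\dagger(AA^\dagger+\epsilon)^{-1}A'\big]\ge0 .
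\]
The spectral theorem gives $v_\epsilon\le C+D(\zeta)\log\epsilon$, with $C$ independent of $\epsilon$. Thus $v_\epsilon\le C$ on $\Omega$, and $v_\epsilon\le C+\delta\log\epsilon$ on the arc of Step 1.

Let $\beta>0$ be the harmonic measure of that arc, seen from $0$ in $\Omega$ with the arc removed. The maximum principle gives $v_\epsilon(0)\le C+\beta\delta\log\epsilon$. On the other hand, $v_\epsilon(0)/\log\epsilon\to D(0)$ as $\epsilon\to0$, by dominated convergence. Hence $D(0)\ge\beta\delta>0$, which contradicts Step 2.

\section{A Szeg\H{o}-type formula for quasi-periodic operators}
\label{aC}

We prove Lemma~\ref{szego}. Write $A\approx A'$ if $\|A-A'\|_1$ is bounded uniformly in $\ell$ and $\theta$.

\emph{Two estimates.} Consider matrices whose column index $j$ lies in the interval and whose row index $i$ lies outside it. If the entries are $O(|i-j|^{-2})$, the matrix is $\approx0$. Indeed, a column at distance $r$ from the outside has norm $O(r^{-3/2})$, and these norms are summable.

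Next, let $\varsigma(k)=\frac12-\frac{k}{2\pi}$ on $(0,2\pi)$ be the sawtooth with a unit jump at $k=0$, and let $T_0=(1-\chi)\varsigma(p)\chi$. Up to a constant phase, its entries are $1/[2\pi(i-j)]$. We have $\|T_0\|\le\frac12$. At each end of the interval, the identity $1/(r+r'+1)=\int_0^1y^ry^{r'}dy$ writes $T_0$ as an integral of rank-one matrices. Therefore
\[
\|T_0\|_1\le C\int_0^1(1-y^2)^{-1/2}\min\{\ell,(1-y^2)^{-1}\}^{1/2}dy\le C\log\ell .
\]

A piecewise smooth symbol is a finite combination of shifted sawtooth functions plus a continuous remainder. The Fourier coefficients of the remainder are $O(r^{-2})$, with a constant controlled by the piecewise $C^2$ norm. Moreover, $\Phi$ commutes with $\chi$, and $J_\kappa(\Phi^ma(p))$ has one entry for each jump of $a$ in the class of $\kappa$. This proves the first statement of the lemma.

\emph{Reduction to the jumps.} Let $A\in\mathcal P$, so that each $J_\kappa$ has finitely many nonzero entries. Put $V_{\kappa m}=\Phi^me^{i\kappa X}$. Then
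\[
V_{\kappa m}\,\varsigma(p)\,V_{\kappa m'}^\dagger=\Phi^{m-m'}\varsigma(p-\kappa-m'\omega),
\]
while $(J_\kappa)_{mm'}$ is the jump of $a_{m-m'}$ at $\kappa+m'\omega$. Subtracting these terms, with these coefficients, removes all jumps from $A$. Hence
\begin{equation}
T\approx\sum_{\kappa,m,m'}(J_\kappa)_{mm'}\,V_{\kappa m}T_0V_{\kappa m'}^\dagger .
\label{red}
\end{equation}

\emph{Decoupling.} Insert Eq.~\eqref{red} into $\tr(T^\dagger T)^q$. Between neighboring factors $T_0$ and $T_0^\dagger$, in cyclic order, there stands an operator $V_{\kappa m}^\dagger V_{\kappa'm'}$. It is the identity if $(\kappa,m)=(\kappa',m')$. Otherwise it is a phase times $e^{i\beta X}$ with $e^{i\beta}\ne1$.

Let $\mathsf S$ be the unit shift. Then $\mathsf ST_0\approx T_0\approx T_0\mathsf S$, because the differences have entries $O(|i-j|^{-2})$ apart from two rows or columns of bounded norm. Therefore
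\[
T_0^\dagger e^{i\beta X}T_0\approx T_0^\dagger\mathsf S^\dagger e^{i\beta X}\mathsf ST_0=e^{i\beta}\,T_0^\dagger e^{i\beta X}T_0 .
\]
For $e^{i\beta}\neq1$ this forces $T_0^\dagger e^{i\beta X}T_0\approx0$. In the same way $T_0e^{i\beta X}T_0^\dagger\approx0$. Only the terms with matching indices remain:
\begin{equation}
\tr(T^\dagger T)^q=\tr(T_0^\dagger T_0)^q\sum_\kappa\tr(J_\kappa^\dagger J_\kappa)^q+O(1).
\label{dec}
\end{equation}

\emph{The constant.} For the ordinary Fermi sea $A=P_{(-\pi,0)}$ it is known \cite{LW,Basor} that
\[
\tr(T^\dagger T)^q=\frac{\log\ell}{\pi^2}\int_0^1[\lambda(1-\lambda)]^{q-1}d\lambda+o(\log\ell).
\]
This symbol has two inequivalent unit jumps. By Eq.~\eqref{dec} with $\mathcal K=\{0,\pi\}$, the trace $\tr(T_0^\dagger T_0)^q$ is half of this expression. This proves Eq.~\eqref{moments} on $\mathcal P$.

Finally, on sets bounded in operator norm, both $\tr(T^\dagger T)^q/\log\ell$ and $\tr(J_\kappa^\dagger J_\kappa)^q$ are Lipschitz functions of $A$ in $\|\cdot\|_*$, uniformly in $\ell$ and $\theta$. The formula therefore extends to limits.

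\end{document}
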